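\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\title{Knapsack in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\LogCFL}{\mathsf{LogCFL}}
\newcommand{\OW}{\mathsf{OW}}
\newcommand{\Sol}{\mathsf{sol}}
\newcommand{\magn}{\mathsf{mag}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\Acyc}{\mathsf{Acyc}}
\newcommand{\Loop}{\mathsf{Loop}}

\begin{document}

\begin{abstract}
The knapsack problem for a finitely generated group asks whether an equation
$g_1^{x_1}\cdots g_k^{x_k}=g$ has a solution in natural numbers. Lohrey showed that for a
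hyperbolic group this problem is in $\LogCFL$, and that the solutions form a semilinear set whose
magnitude is polynomial in the length of the equation. We lower the polynomial bound to a linear one,
which is optimal, and we extend both results to groups $G$ that are hyperbolic relative to subgroups
$H_1,\ldots,H_m$. Up to constants and a linear term, the magnitudes over $G$ are those over the $H_i$.
If the $H_i$ are proper, then knapsack for $G$ is polynomial time Turing equivalent to knapsack for
$H_1*\cdots*H_m*\Z$. If they are virtually abelian, then knapsack for $G$ is in $\LogCFL$. In particular,
knapsack is $\LogCFL$-complete for non-abelian limit groups and for fundamental groups of
finite-volume hyperbolic manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Myasnikov, Nikolaev, and Ushakov \cite{MNU} carried the classical knapsack problem over to an arbitrary
finitely generated group $G$. One is given words for elements $g_1,\ldots,g_k,g\in G$ and has to decide whether
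$g_1^{x_1}\cdots g_k^{x_k}=g$ has a solution in $\N^k$. In many groups the set of all solutions is semilinear.
It is then measured by its \emph{magnitude}, the largest number needed in a semilinear representation.
Writing $N$ for the total length of the input, the results closest to ours are the following.
\begin{itemize}
\item For hyperbolic groups, knapsack is solvable in polynomial time \cite{MNU}. The same holds for free
products of hyperbolic and abelian groups \cite{FNU}.
\item Lohrey \cite{Loh} improved the bound for hyperbolic groups to $\LogCFL$. He also proved that these groups are
\emph{knapsack-tame}: solution sets are effectively semilinear, of magnitude polynomial in $N$. Both statements hold
in the closure $\mathcal C$ of the hyperbolic groups under free products and direct products with $\Z$.
\item Knapsack is in $\NP$ for virtually special groups, and $\LogCFL$-complete for the free group $F_2$ \cite{LZ18}.
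It is undecidable for some nilpotent groups \cite{KLZ}.
\item Effective semilinearity is preserved by graph products, finite extensions, and amalgamated products and
HNN-extensions over finite subgroups \cite{FLZ}.
\item Bier and Bogopolski \cite{BB1} showed that an equation over an acylindrically hyperbolic group that is solvable in integers has
an integer solution in which the exponents of loxodromic elements are $O(k^2+N)$.
\item For relatively hyperbolic groups, the same authors reduced an equation to a finite disjunction of systems of equations over the
peripheral subgroups \cite{BB1}. They also proved that semilinearity of solution sets passes from the peripheral subgroups to the
whole group \cite{BB2}. These theorems bound neither the magnitude nor the running time.
\end{itemize}
In this paper $G$ is a finitely generated group that is hyperbolic relative to subgroups $H_1,\ldots,H_m$.
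Our first main result (Theorem~\ref{thm-complexity}) determines the complexity of knapsack for $G$ in terms of the $H_i$.
If these subgroups are proper, then knapsack for $G$ and knapsack for $H_1*\cdots*H_m*\Z$ are equivalent under polynomial time
Turing reductions. No algorithmic assumption on the $H_i$ is needed. Moreover, knapsack for $G$ is in $\NP$
if and only if this is so for every $H_i$.

The bound $\LogCFL$ extends from $\mathcal C$ to a class that is closed under relative hyperbolicity
(Corollary~\ref{cor-class}). This class contains every group that is hyperbolic relative to virtually abelian subgroups,
such as limit groups and fundamental groups of cusped hyperbolic manifolds. To our knowledge, not even a polynomial time algorithm was known for
these two families.

Our second main result (Theorem~\ref{thm-structure}) describes the solution sets. If $\magn_G(N)$ is the largest
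magnitude for an input of length at most $N$, it gives a constant $C$ with
\[
\max_i \magn_{H_i}(N)\;\le\;\magn_G(N)\;\le\;\max\bigl\{CN,\ \max_i\magn_{H_i}(CN)\bigr\}.
\]
The linear term is necessary once $G$ has an element of infinite order. Thus $G$ is knapsack-tame exactly if all $H_i$ are.
For an infinite hyperbolic group we get $\magn_G(N)=\Theta(N)$. This replaces the polynomial of \cite{Loh} by the correct order of growth.
Compared with \cite{BB1}, there is no term $k^2$, and the bound covers a representation of all solutions.
For free abelian $H_i$ of maximal rank $r\ge1$ we get $\magn_G(N)=\Theta(N^r)$.

Several ideas in the proofs come from earlier work. Inserting relators in logarithmically many rounds is the method of \cite{MNU} for
hyperbolic groups; we apply it in the coned-off complex. The treatment of automata over free products follows \cite{FNU,LZ16,Loh}.
Pumping along a ladder between two periodic paths is used in \cite{Loh}, and non-crossing partitions of peripheral letters
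are used in \cite{BB2}. The linear bound comes from cutting a polygon along a maximal family of chords of constant length,
instead of cutting it recursively along chords of logarithmic length.

\section{General notations}

We write $\varepsilon$ for the empty word and $|w|$ for the number of letters of a word $w$.
A set $b+\N p_1+\cdots+\N p_r$ with $b,p_1,\ldots,p_r\in\N^k$ is \emph{linear}, and a finite union of linear sets is
\emph{semilinear}. The magnitude of such a representation is the largest entry of its vectors. The \emph{magnitude}
of a set is the least magnitude of a representation; it is $0$ for the empty set and $\infty$ for a set that is not semilinear.

We index coordinates by variables. For $S\subseteq\N^U$ and $T\subseteq\N^V$ with $U\cap V=\emptyset$, let
$S\oplus T\subseteq\N^{U\cup V}$ be their Cartesian product. The magnitude of a union or of a $\oplus$-product is at most
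the maximum of the magnitudes of the operands.
All constants, including those in the $O$-notation, depend only on the fixed groups and their generating sets.

\section{Relatively hyperbolic groups}\label{sec-rel}

Let $G$ be generated by a finite non-empty set $X$. Let $H_1,\ldots,H_m$ be subgroups with finite non-empty symmetric generating sets
$\Sigma_1,\ldots,\Sigma_m$. Put
\begin{gather*}
F=F(X)*H_1*\cdots*H_m,\\
\Sigma=X^{\pm1}\sqcup\Sigma_1\sqcup\cdots\sqcup\Sigma_m,\qquad \Omega=X^{\pm1}\sqcup H_1\sqcup\cdots\sqcup H_m .
\end{gather*}
A word over the possibly infinite alphabet $\Omega\supseteq\Sigma$ can be evaluated in $F$ and in $G$. Letters from $X^{\pm1}$ have \emph{weight} $1$.
The weight of $h\in H_i$ is the maximum of $1$ and the length of $h$ over $\Sigma_i$. The weight $\|w\|$ of a word is the sum of
the weights of its letters.

Following Osin \cite{Osin06}, $G$ is \emph{hyperbolic relative to} the \emph{peripheral subgroups} $H_1,\ldots,H_m$ if there are
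a finite set $R\subseteq\Omega^*$ of words that are trivial in $G$ (the \emph{relators}) and a constant $C_0\ge1$ as follows:
every $w\in\Omega^*$ with $w=1$ in $G$ is, in $F$, a product of at most $C_0|w|$ conjugates of elements of $R^{\pm1}$.
The least number of conjugates is $\area(w)$. Finite generation of the $H_i$ is in fact automatic \cite[Theorem~1.1]{Osin06}.
A hyperbolic group is hyperbolic relative to the trivial subgroup, and a free product is hyperbolic relative to its factors.

We fix these data for the rest of the paper. We may assume that the relators are cyclically reduced in $F$ and that $R$ is closed under inverses
and cyclic permutations. Let $M\ge1$ bound their weights.

Let $d_\Sigma$ and $d$ be the word metrics of $G$ for $\Sigma$ and $\Omega$, respectively.
A word $w\in\Omega^*$ is \emph{geodesic} if $|w|=d(1,w)$. It is \emph{$\lambda$-straight} if $|s|\le\lambda(d(1,s)+1)$ for every factor
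$s$ of $w$. An element is \emph{parabolic} if it is conjugate into some $H_i$. Let
$\tau(g)=\lim_n d(1,g^n)/n=\inf_n d(1,g^n)/n$; this is a conjugacy invariant.

\begin{theorem}[{\cite[Theorems 1.7, 1.12, 4.25]{Osin06}, \cite[Proposition 5.2]{Osin16}}]\label{thm-osin}
The following hold.
\begin{enumerate}[(i)]
\item The Cayley graph of $G$ with respect to $\Omega$ is hyperbolic.
\item The orders of the non-parabolic elements of finite order are bounded.
\item There is $\tau_0>0$ such that $\tau(g)\ge\tau_0$ for all non-parabolic $g$ of infinite order.
\item For every $\epsilon$ there are $R_0,N_0$ such that, whenever $d(y,z)\ge R_0$, at most $N_0$ elements $f\in G$ satisfy
$d(y,fy)\le\epsilon$ and $d(z,fz)\le\epsilon$.
\end{enumerate}
\end{theorem}

We use the coned-off complex $Y$; cf.\ \cite{Bow,Farb}. Its vertices are the elements of $G$ (\emph{group vertices}) and, for each $i$,
the cosets $gH_i$. For all $g\in G$, $x\in X$ and $i$ there are edges from $g$ to $gx$ and from $g$ to $gH_i$.
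Read at $g$, a letter $h\in H_i$ traces the path $g,gH_i,gh$. In this way, words over $\Omega$ correspond to edge paths between group vertices.
We attach a $2$-cell along the path of every relator at every group vertex. A cell has at most $2M$ edges, and its group vertices are at
$d_\Sigma$-distance at most $M$ from each other.

The same graph built for $F$ is a tree that covers the $1$-skeleton of $Y$. Hence a closed path is null-homotopic in the $1$-skeleton
exactly if its word is trivial in $F$. By van Kampen's lemma, $\area(w)$ is the least number of cells in a disc diagram over $Y$ for the path of $w$.

\subsection{Fillings and cancellations}

A \emph{cancellation} of $w\in\Omega^*$ is a non-crossing partition of its letter occurrences into \emph{blocks} of two kinds:
pairs $x,x^{-1}$ with $x\in X^{\pm1}$, and \emph{$H_i$-blocks}, which consist of letters from $H_i$ whose product, from left to right, is $1$.
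A non-empty word that is trivial in $F$ has a factor that is a block, by the normal form theorem for free products.
Deleting such factors one by one shows that $w=1$ in $F$ if and only if $w$ has a cancellation.

A \emph{filling} of $w$ of \emph{depth} $t$ and \emph{size} $s$ is a word obtained from $w$ in $t$ rounds. In each round we insert any
number of relators between the letters or at the ends of the current word, and $s$ relators are inserted in total.
Suppose that a filling of $w$ has a cancellation. The factor between consecutive letters of a block is a union of blocks, so it is trivial. Hence:
\begin{equation}\label{eq-block}
\parbox{.85\textwidth}{if the first and the last letter of a factor of $w$ lie in the same $H_i$-block, then this factor
represents in $G$ an element of $H_i$.}
\end{equation}

\begin{lemma}\label{lem-filling}
If $w\in\Omega^*$ is trivial in $G$, then $w$ has a filling of size at most $C_0|w|$ and depth $O(\log(|w|+2))$ that is trivial in $F$.
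\end{lemma}

\begin{proof}
Let $A=\area(w)>0$ and take a diagram for $w$ with $A$ cells. Let $B$ be the number of cells that have an edge on the boundary of the diagram.
The diagram consists of discs joined by trees. Every boundary edge of a disc belongs to one of the $B$ cells, so the discs have total perimeter at most $2MB$.
Applying the isoperimetric inequality to each disc gives $A\le 2C_0MB$.

Choose a boundary edge in each of the $B$ cells, and remove these open edges and open cells. What remains is a diagram with $A-B$ cells.
Its boundary path arises by replacing each chosen edge by the rest of the boundary of its cell.
Each chosen edge has a group vertex as an end point. Up to backtracking, the replacement is therefore the insertion of a relator at that vertex.

Thus one round with $B$ insertions produces a word of area at most $A-B\le(1-1/(2C_0M))A$.
We repeat this until the area is $0$. This takes $O(\log(A+1))$ rounds and at most $A\le C_0|w|$ insertions.
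\end{proof}

In particular, $G$ has a decidable word problem if all $H_i$ have.

\begin{lemma}\label{lem-light}
If $w'$ is geodesic and $w'=w$ in $G$, then $\|w'\|=O(\|w\|)$.
\end{lemma}

\begin{proof}
Take a filling of $w'w^{-1}$ of size at most $2C_0|w|$ with a cancellation. By \eqref{eq-block}, no $H_i$-block contains two letters of $w'$.
So each peripheral letter of $w'$ is the inverse of a product of letters from $w^{-1}$ and inserted letters, and no letter is used twice.
Hence $\|w'\|\le|w'|+\|w\|+2C_0M|w|$.
\end{proof}

\subsection{Powers}

The next lemma uses the device of exchanging the two halves of a geodesic word, as in \cite{EH}.

\begin{lemma}\label{lem-types}
There are constants $C_1$ and $\lambda\ge1$ with the following property. Let $u\in\Sigma^*$, let $u_1u_2$ be a geodesic word for $u$ with
$|u_1|\le|u_2|\le|u_1|+1$, and let $w$ be a geodesic word for $u_2u_1$. Then $u=u_1wu_1^{-1}$ in $G$, the words $u_1$ and $w$ have weight $O(|u|)$,
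and one of the following holds.
\begin{enumerate}[(a)]
\item $u$ has order at most $C_1$.
\item $w=chc^{-1}$ in $G$, where $c$ and $h$ are words of length at most $C_1$ whose letters belong to $\Sigma$ or occur in $w^{\pm1}$,
and all letters of $h$ are from one $H_i$.
\item $w\ne\varepsilon$, and all powers of $w$ are $\lambda$-straight.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights are bounded by Lemma~\ref{lem-light}. Choose $\delta$ such that the Cayley graph for $\Omega$ has $\delta$-slim triangles and its
Gromov products satisfy the four-point inequality $(x\cdot z)_o\ge\min\{(x\cdot y)_o,(y\cdot z)_o\}-\delta$.
Put $D=6\delta+1$ and $\tau=\tau(u)$. We first show, by a standard computation (cf.\ \cite{CDP}), that
\begin{equation}\label{eq-mid}
|w|\le\tau+D.
\end{equation}
Let $a_n=d(1,u^n)$ and $\eta=a_2-a_1-2\delta$. The four-point inequality for $1,u^{n-1},u^n,u^{n+1}$ gives
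$\max\{a_{n-1},a_{n+1}\}\ge a_n+\eta$. If $\eta>0$, induction yields $a_{n+1}\ge a_n+\eta$ for $n\ge1$. So $\tau\ge\eta$ in any case.
Now $(u_1\cdot1)_u=|u_2|$, $(1\cdot u^2)_u=a_1-a_2/2$ and $(u^2\cdot uu_1)_u=|u_1|$. Using the four-point inequality twice, we obtain
\[
|w|=d(u_1,uu_1)=a_1-2(u_1\cdot uu_1)_u\le\max\{1,a_2-a_1\}+4\delta\le\tau+D.
\]

\noindent\emph{Case 1: $u$ is not parabolic.} If $u$ has finite order, then (a) holds by Theorem~\ref{thm-osin}(ii).
Otherwise $\tau\ge\tau_0$. Let $s$ be a factor of a power of $w$, and let $j=\lceil|s|/|w|\rceil$.
Then $s$ is a prefix of the $j$-th power of a cyclic permutation of $w$, so $d(1,s)\ge j\tau-(j|w|-|s|)$.
If $|w|\ge2D$, this is at least $|s|-jD\ge|s|/2-D$ by \eqref{eq-mid}. If $|w|<2D$, it is at least $\tau_0|s|/(2D)-2D$. Hence (c) holds.

\medskip\noindent\emph{Case 2: $u$ is parabolic.} Then $\tau=0$ and $|w|\le D$. Write $w=chc^{-1}$ with a letter $h\in H_i$ and a word
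$c=c_1\cdots c_r\in\Omega^*$, where $r$ is minimal over all choices of $i,h,c$. In particular, $c$ is geodesic.

Take $R_0,N_0$ from Theorem~\ref{thm-osin}(iv) for $\epsilon=4\delta+1$, and let $f=w^n$ with $0\le n\le N_0$.
Then $d(1,f)\le N_0D$ and $d(c,fc)\le1$. Let $y$ be a vertex of the geodesic $[1,c]$ with $d(1,y)>N_0D+2\delta$ and $d(y,c)>2\delta+1$.
Since quadrilaterals are $2\delta$-slim, $y$ is within $2\delta$ of a point $z$ on $f[1,c]$. Comparing distances to $fc$ gives
$d(z,fy)\le2\delta+1$, so $d(y,fy)\le\epsilon$. If $r$ exceeds a suitable constant, there are two such vertices $y$ at distance at least $R_0$.
Then $w^0,\ldots,w^{N_0}$ are not all distinct, and (a) holds.

So we may assume that $r$ is bounded. Then $chc^{-1}w^{-1}$ has a filling of bounded length with a cancellation.
We claim that no $H_j$-block contains two letters of $chc^{-1}$. Put $p_t=c_1\cdots c_t$ and apply \eqref{eq-block}.
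Two letters of $c$, or two letters of $c^{-1}$, cannot share an $H_j$-block because $c$ is geodesic.
If $h$ shares a block with $c_t$ or $c_t^{-1}$, then $cH_i=p_{t-1}H_i$, and we could replace $c$ by $p_{t-1}$.
Finally, let $c_t$ in $c$ and $c_s^{-1}$ in $c^{-1}$ share an $H_j$-block, so that $p_{t-1}^{-1}wp_{s-1}\in H_j$.
For $s=t$ we could again replace $c$ by $p_{t-1}$. For $t<s$ we have $wc=p_{t-1}\,a\,c_{s+1}\cdots c_r$ with $a\in H_j$,
so $wc$ is a shorter element that conjugates $h$ to $w$. For $s<t$ the same holds for $w^{-1}c$. This proves the claim.

Consequently, $h$ and each peripheral letter of $c$ is a product, within its peripheral subgroup, of boundedly many letters of $w^{\pm1}$ and of relators.
This gives (b).
\end{proof}

The \emph{type} of $u$ is the first of (a), (b), (c) that holds. It depends only on the group element, since (c) is impossible for a parabolic element.
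From now on, \emph{straight} means $\lambda$-straight for this $\lambda$.

\subsection{Polygons}

A polygon whose long sides stay apart has a perimeter that is linear in the number of sides. For hyperbolic spaces, statements of this kind go back to
Ol'shanskii \cite{Ols}. We need a version in which the sides are only assumed to be apart in the locally finite metric $d_\Sigma$.
The proof counts cells in layers, like the usual proof that a linear isoperimetric inequality implies hyperbolicity.

\begin{lemma}\label{lem-polygon}
There is a constant $\kappa$ with the following property. Let $s_1t_1\cdots s_nt_n=1$ in $G$, where $s_j,t_j\in\Omega^*$ and the $s_j$ are straight.
Let $V_j$ be the set of group vertices on the part $s_j$ of the corresponding closed path. If $d_\Sigma(V_j,V_{j'})>\kappa$ for all $j\ne j'$, then
\[
\sum_j|s_j|\le2\lambda n+(4\lambda+1)\sum_j|t_j|.
\]
\end{lemma}

\begin{proof}
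Let $r=\lceil4\lambda MC_0\rceil$ and $\kappa=(2r+1)M$. Put $S=\sum_j|s_j|$ and $T=\sum_j|t_j|$.
We view $s_j$ and $t_j$ as integral $1$-chains in $Y$, and call the $\ell^1$-norm of a chain its \emph{mass}.
There is an integral $2$-chain $\Phi$ of mass at most $C_0(S+T)$ with $\partial\Phi=\sum_j(s_j+t_j)$.

For an edge $e$, let $\rho_j(e)$ be the $d_\Sigma$-distance from its initial vertex (a group vertex) to $V_j$.
For a cell $f$, let $\rho_j(f)$ be the minimum of $\rho_j$ over its edges. Every edge $e$ of $f$ satisfies $\rho_j(e)\le\rho_j(f)+M$.
By the choice of $\kappa$, an edge or a cell has $\rho_j\le rM$ for at most one $j$.

Let $\mu_j$ be the mass of $t_1+\cdots+t_n$ on the edges with $\rho_j\le rM$. For $1\le l\le r$, let $A_{j,l}$ be the mass of $\Phi$ on the cells
with $(l-1)M<\rho_j\le lM$. Then $\sum_j\mu_j\le2T$ and $\sum_{j,l}A_{j,l}\le C_0(S+T)$.

Let $\Phi_{j,l}$ be the restriction of $\Phi$ to the cells with $\rho_j\le lM$, and consider $z=\partial\Phi_{j,l}-s_j$.
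On the edges with $\rho_j\le lM$, the chain $\partial\Phi_{j,l}$ agrees with $\partial\Phi$, so $z$ has mass at most $\mu_j$ there.
On all other edges only the cells counted by $A_{j,l}$ contribute. Thus $z$ has mass at most $\mu_j+2MA_{j,l}$.
On the other hand $\partial z=-\partial s_j$, so the support of $z$ contains a path between the end points of $s_j$. Since $s_j$ is straight,
\[
|s_j|/\lambda-1\le\mu_j+2MA_{j,l}.
\]
Summing over $j$ and $l$ and dividing by $r$ gives $S/\lambda-n\le2T+(S+T)/(2\lambda)$, which is the claimed inequality.
\end{proof}

\section{The complexity class LogCFL}

A problem is in $\LogCFL$ if it has a logspace reduction to a context-free language. Equivalently, it is accepted by a nondeterministic
pushdown automaton with an auxiliary work tape (an AuxPDA) in logarithmic work space and polynomial time \cite{Sud}.

We say that a finitely generated group belongs to $\OW$ if there is an AuxPDA with a one-way input tape and the following behaviour.
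It is started with a number $n$ in binary on the work tape and an input word $w$ with $|w|\le n$. Every computation uses $O(\log n)$ work cells
and $n^{O(1)}$ steps, and $w$ is accepted exactly if it is trivial in the group.
This is the class OW-AuxPDA of \cite{Loh}, except that the machine is told a bound on the input length. The generating set does not matter.

\begin{theorem}\label{thm-ow}
If $H_1,\ldots,H_m\in\OW$, then $G\in\OW$.
\end{theorem}

\begin{proof}
First, $F\in\OW$, by the argument of \cite[Theorem~4.2]{Loh}. The machine guesses a cancellation while it reads the input.
When a block begins, it pushes the state and work tape of the simulation in progress, and then a marker that serves as a new bottom of the pushdown.
It starts a fresh simulation of the machine for $H_i$, or a finite check for a pair $x,x^{-1}$. When the block ends, it verifies that this simulation
accepts, erases the pushdown down to the marker, and resumes the suspended simulation. This stack discipline generates exactly the non-crossing partitions.
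There are at most $n$ simulations, each of polynomial length.

The machine for $G$ guesses a filling of its input from left to right and passes it, spelled over $\Sigma$, to the machine for $F$.
For this it keeps on the work tape a list of the unread suffixes of the relators that have been opened but not finished.
At any time it may open a new relator. Otherwise it passes on the next letter of the relator opened last, or the next input letter if the list is empty.
By Lemma~\ref{lem-filling}, we may limit the list to $O(\log n)$ entries of constant size and, with a counter, the number of relators to $C_0n$.
The word passed on has length $O(n)$ and equals the input in $G$. Hence the machine accepts exactly the words that are trivial in $G$.
\end{proof}

\section{Knapsack problems}

Let $H$ be a group with a fixed finite symmetric generating set; for $G$ and $H_i$ we use $\Sigma$ and $\Sigma_i$.
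A \emph{knapsack expression} over $H$ has the form
\[
E=u_1^{x_1}v_1\cdots u_k^{x_k}v_k
\]
with words $u_j\ne\varepsilon$ and $v_j$, and distinct variables $x_j$. Its length is $|E|=\sum_j(|u_j|+|v_j|)$.
The set $\Sol(E)\subseteq\N^k$ consists of the valuations that make $E$ trivial in $H$. A constant in front of $E$ can be moved to the end
without changing $\Sol(E)$. The \emph{knapsack problem} $\KP(H)$ asks whether $\Sol(E)\ne\emptyset$. The word problem is a special case.

Let $\magn_H(n)$ be the largest magnitude of $\Sol(E)$ for $|E|\le n$. As in \cite{Loh}, $H$ is called
\begin{itemize}
\item \emph{knapsack-semilinear} if a semilinear representation of $\Sol(E)$ can be computed from $E$;
\item \emph{knapsack-tame} if such a representation of magnitude polynomial in $|E|$ can be computed;
\item \emph{polynomially knapsack-bounded} if every non-empty $\Sol(E)$ contains a vector whose entries are polynomial in $|E|$.
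\end{itemize}
Equality of semilinear sets is decidable. So $H$ is knapsack-tame exactly if it is knapsack-semilinear and $\magn_H$ is polynomially bounded.

\section{Membership for acyclic automata and loop automata}

Our finite automata are nondeterministic, and their transitions are labelled with words. A \emph{loop automaton} is obtained from an acyclic automaton
by adding at most one loop $(q,u_q,q)$ at each state $q$. These are essentially the knapsack automata of \cite{LZ16}.
The problem $\Loop(H)$ asks whether a given loop automaton accepts a word that is trivial in $H$. Its restriction to acyclic automata is $\Acyc(H)$.

\begin{lemma}[{cf.\ \cite[Theorems 6.1 and 6.2]{Loh}}]\label{lem-acyc}
If $H\in\OW$, then $\Acyc(H)\in\LogCFL$. If, in addition, $H$ is polynomially knapsack-bounded, then $\KP(H)\in\LogCFL$.
\end{lemma}

\begin{proof}
Guess an accepting path and pass its label to the one-way machine; the size of the automaton serves as the bound $n$.
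For knapsack, replace each power $u^x$ by polynomially many successive choices between $u$ and $\varepsilon$.
This is a logspace reduction to $\Acyc(H)$.
\end{proof}

A loop automaton over $\Sigma$ is \emph{peripheral} if every loop label lies in some $\Sigma_i^*$. Acyclic automata are peripheral.

\begin{theorem}\label{thm-peripheral}
With oracles for $\Loop(H_1),\ldots,\Loop(H_m)$, one can decide in polynomial time whether a peripheral loop automaton $\mathcal A$ accepts
a word that is trivial in $G$.
\end{theorem}

\begin{proof}
We may assume that every transition other than a loop is labelled with a letter or with $\varepsilon$. Let $n$ be the number of states.
Regard all iterations of a loop as one letter of $\Omega$. Then every accepted word has at most $2n$ letters.
If it is trivial in $G$, it has a filling of size $O(n)$ and depth $O(\log n)$ that is trivial in $F$.

We build an automaton $\mathcal A'$ that generates these fillings as in the proof of Theorem~\ref{thm-ow}. A state consists of a state of $\mathcal A$,
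a list of $O(\log n)$ suffixes of relators, and the number of relators opened so far. Transitions of $\mathcal A$, including loops, can be taken when the list is empty.
There are polynomially many states. Because of the counter, $\mathcal A'$ is again a peripheral loop automaton.
It accepts a word that is trivial in $F$ if and only if $\mathcal A$ accepts a word that is trivial in $G$.

Now we saturate $\mathcal A'$, as in \cite{FNU,LZ16}. Add an $\varepsilon$-transition from $p$ to $q\ne p$ whenever some path from $p$ to $q$ is labelled with
$xx^{-1}$ for $x\in X^{\pm1}$, or with a word from some $\Sigma_i^*$ that is trivial in $H_i$. The latter condition is an instance of $\Loop(H_i)$.
The new transitions create no cycles and do not change the set of accepted elements of $F$. After polynomially many steps nothing more can be added.

Suppose that the resulting automaton accepts a word that is trivial in $F$, and take a shortest one. If it is non-empty, it has a factor $xx^{-1}$ or a
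maximal factor from some $\Sigma_i^+$ that is trivial in $H_i$. Such a factor does not cut through a loop label, so it is the label of a subpath.
This subpath can be deleted or replaced by an $\varepsilon$-transition, a contradiction. It therefore suffices to test whether $\varepsilon$ is accepted.
\end{proof}

\begin{lemma}\label{lem-compute}
With an oracle for $\Acyc(G)$, one can compute in polynomial time from $u\in\Sigma^*$ its type, the words $u_1,w$ of Lemma~\ref{lem-types},
and for type (b) the words $c,h$. Here letters from $H_i$ are spelled over $\Sigma_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-light}, the geodesic words for $u$ have weight $O(|u|)$. The spellings of this length of words with at most $l$ letters from $\Omega$
are accepted by an acyclic automaton of polynomial size. Append $u^{-1}$ and use the oracle to find the least $l$ for which a trivial word is accepted.
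Then find such a path by deleting transitions one at a time. This gives $u_1u_2$, and $w$ is found in the same way.
Conditions (a) and (b) amount to a bounded number of instances of the word problem. If both fail, the type is (c).
\end{proof}

\section{Complexity of knapsack in relatively hyperbolic groups}

We need the following consequence of Theorem~\ref{thm-structure}. It is proved in Section~\ref{sec-structure}, which does not depend on the present section.

\begin{proposition}\label{prop-small}
If $E=u_1^{x_1}v_1\cdots u_k^{x_k}v_k$ has a solution over $G$, then it has one with $x_j=O(|E|)$ for all $u_j$ of type (a) or (c).
If all $H_i$ are polynomially knapsack-bounded, then so is $G$.
\end{proposition}

\begin{theorem}\label{thm-complexity}
Let $G$ be finitely generated and hyperbolic relative to $H_1,\ldots,H_m$.
\begin{enumerate}[(i)]
\item If all $H_i$ belong to $\OW$ and are polynomially knapsack-bounded, then $\KP(G)\in\LogCFL$.
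\item $\KP(G)\in\NP$ if and only if $\KP(H_i)\in\NP$ for all $i$.
\item If $H_i\ne G$ for all $i$, then the following are equivalent under polynomial time Turing reductions:
$\KP(G)$, the disjoint union of the problems $\Loop(H_i)$, and $\KP(H_1*\cdots*H_m*\Z)$.
\end{enumerate}
\end{theorem}

We begin with the lower bound in (iii). It encodes states by free generators, as is done for acyclic automata in \cite{FNU}.
Loops and finite normal subgroups require some additional care.

\begin{lemma}\label{lem-lower}
If $H=H_i\ne G$, then $\Loop(H)$ is polynomial time Turing reducible to $\KP(G)$.
\end{lemma}

\begin{proof}
For finite $H$, the problem $\Loop(H)$ is solvable in polynomial time. Let $H$ be infinite. We use two known facts.
First, $G$ has a largest finite normal subgroup $K$, we have $K\le H$, and $G/K$ is hyperbolic relative to the images of the $H_j$
\cite[Lemmas 3.3, 4.3, 4.4]{AMO}. Second, as $G/K$ has no non-trivial finite normal subgroup and $H/K$ is an infinite proper peripheral subgroup,
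there is $\gamma\in G$ such that $\gamma K$ has infinite order and $\langle H/K,\gamma K\rangle=(H/K)*\langle\gamma K\rangle$ \cite[Section~2]{AD}.

The centralizer $Z$ of $K$ is normal and of finite index in $G$. Passing to a power, we assume $\gamma\in Z$. Fix $h_0\in(H\cap Z)\setminus K$ and put
$t_q=\gamma^qh_0\gamma^q\in Z$ for $q\ge1$. In a product $t_p^{\pm1}t_q^{\pm1}$, the middle power of $\gamma$ vanishes only if the factors are formally inverse.
Hence, modulo $K$, the subgroup $H$ and $t_1,\ldots,t_n$ generate the free product $(H/K)*F(t_1,\ldots,t_n)$.

Let a loop automaton over $H$ be given. Put $u_q=\varepsilon$ for states without a loop.

\medskip\noindent\emph{Step 1.} We arrange that all labels represent elements of $Z$. Let $e=[H:H\cap Z]$. Replace each loop $u$ by a loop $u^e$ followed by a choice among
$u^0,\ldots,u^{e-1}$. Then take the product with the finite group $H/(H\cap Z)$, using the trivial coset in the initial and final states.
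A transition with label $w$ from the coset $a$ to the coset $a'$ gets the label $r_awr_{a'}^{-1}$, where the $r_a$ are fixed coset representatives and $r_1=\varepsilon$.

\medskip\noindent\emph{Step 2.} Each $K_q=K\cap\{u_q^x\mid x\in\N\}$ is now a subgroup of the centre of $K$, and can be computed with the oracle.
We treat each of the boundedly many subgroups $L$ of this centre separately. Delete the states with $K_q\not\le L$, record in the state the subgroup generated by
the $K_q$ visited so far, and accept only if it is $L$. We may thus assume that $K_q\le L$ for all $q$, and that the $K_q$ along every accepting path generate $L$.

\medskip\noindent\emph{Step 3.} Number the states $1,\ldots,n$ in topological order. We may assume a single initial state $q_0$ and a single final state $q_f$. Consider
\[
E=t_{q_0}^{-1}\prod_{q=1}^n\Bigl((t_qu_qt_q^{-1})^{x_q}\prod_{\theta=(q,w,q'),\ q'\ne q}(t_qwt_{q'}^{-1})^{y_\theta}\Bigr)t_{q_f},
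\]
where $\theta$ ranges over transitions. An accepting run with trivial label gives a solution of $E$.

Conversely, take a solution and read it in $(H/K)*F(t_1,\ldots,t_n)$. The exponent sums of the $t_q$ show that $(y_\theta)$ is a non-negative integral flow of value one
from $q_0$ to $q_f$ in an acyclic graph. So it is the indicator function of a path. If $q$ is not on this path, then $t_q$ occurs only in
$t_qu_q^{x_q}t_q^{-1}$. The normal form theorem then forces $u_q^{x_q}\in K$, and hence $u_q^{x_q}\in L$.
Elements of $L$ commute with all labels and all $t_q$. Therefore the run that follows the path, and takes the loop at each of its states $q$ exactly $x_q$ times, has its label in $L$.
The groups $K_q$ on the path generate $L$, and $K_q$ consists of non-negative powers of $u_q$. So further iterations of these loops make the label trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-complexity}]
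(i) Combine Theorem~\ref{thm-ow}, Proposition~\ref{prop-small} and Lemma~\ref{lem-acyc}.

(ii) Each $\KP(H_i)$ is a special case of $\KP(G)$. For the converse, we guess for every power $u_j^{x_j}$ either a value $x_j=O(|E|)$,
or words $c_j\in\Sigma^*$ and $h_j\in\Sigma_i^*$ of length $O(|E|)$. In the second case we replace the power by $c_jh_j^{x_j}c_j^{-1}$
and treat $h_j^{x_j}$ as one letter from $H_i$. For the resulting word, and for each word $u_j^{-1}c_jh_jc_j^{-1}$, we guess a filling of polynomial size
and a non-crossing partition into blocks. No variable occurs in two blocks. So it remains to verify polynomially many independent positive instances of
the problems $\KP(H_i)$. If this succeeds, $E$ is solvable. If $E$ is solvable, some guess succeeds by Proposition~\ref{prop-small} and
Lemmas~\ref{lem-filling} and~\ref{lem-types}.

(iii) By Theorem~\ref{thm-peripheral}, oracles for the $\Loop(H_i)$ let us solve $\Acyc(G)$, so we can apply Lemma~\ref{lem-compute} to every $u_j$.
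For types (a) and (c), replace $u_j^{x_j}$ by $O(|E|)$ choices between $u_j$ and $\varepsilon$. For type (b) we obtain $u_j=c_jh_jc_j^{-1}$ with $h_j$ in some $\Sigma_i^*$,
and we use a transition $c_j$, a loop $h_j$ and a transition $c_j^{-1}$. By Proposition~\ref{prop-small}, the resulting peripheral automaton accepts a trivial word
exactly if $E$ is solvable. Theorem~\ref{thm-peripheral} decides this. Lemma~\ref{lem-lower} gives the converse reduction.
Finally, the equivalence just proved also applies to $H_1*\cdots*H_m*\Z$, which is hyperbolic relative to its proper subgroups $H_1,\ldots,H_m$.
\end{proof}

\section{Solution sets in relatively hyperbolic groups}\label{sec-structure}

\begin{theorem}\label{thm-structure}
Let $G$ be finitely generated and hyperbolic relative to $H_1,\ldots,H_m$. There is a constant $C$ such that, for every knapsack expression
$E=u_1^{x_1}v_1\cdots u_k^{x_k}v_k$ over $G$, the set $\Sol(E)$ is a finite union of sets
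\begin{equation}\label{eq-piece}
L\oplus\Sol(E_1)\oplus\cdots\oplus\Sol(E_r).
\end{equation}
Here $L$ is a linear set of magnitude at most $C|E|$ on the variables $x_j$ with $u_j$ of type (a) or (c), and each $E_t$ is a knapsack expression of length at most
$C|E|$ over one of the $H_i$. If the $H_i$ have decidable word problems, this decomposition can be computed from $E$.
\end{theorem}

Proposition~\ref{prop-small} follows: in a non-empty set \eqref{eq-piece}, take the base vector of $L$ and a smallest solution of each $E_t$.

\begin{corollary}\label{cor-mag}
We have
\[
\max_i\magn_{H_i}(n)\le\magn_G(n)\le\max\{Cn,\ \max_i\magn_{H_i}(Cn)\}.
\]
The group $G$ is knapsack-semilinear (resp., knapsack-tame) if and only if all $H_i$ are. Moreover:
\begin{enumerate}[(i)]
\item If $G$ is infinite and hyperbolic, then $\magn_G(n)=\Theta(n)$.
\item If the $H_i$ are free abelian of maximal rank $r\ge1$, then $\magn_G(n)=\Theta(n^r)$.
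\end{enumerate}
\end{corollary}

\begin{proof}
The first two statements follow from Theorem~\ref{thm-structure} and $\Sigma_i\subseteq\Sigma$.
For (i), take the trivial peripheral subgroup. For the lower bound, choose $u$ of infinite order; then $\Sol(u^xu^{-n})=\{n\}$.

For (ii) we need $\magn_{\Z^r}(n)=\Theta(n^r)$. An expression of length $n$ over $\Z^r$ is a system $Ax+bx_0=0$ of $r$ equations together with $x_0=1$,
where each row has $\ell^1$-norm at most $n$. The minimal non-zero solutions over $\N$ of the homogeneous system have $\ell^1$-norm at most $(n+1)^r$ \cite{Pot}.
Those with $x_0=1$ serve as base vectors, and those with $x_0=0$ as periods. Conversely, the system $x_1=n$, $x_{j+1}=nx_j$ ($1\le j<r$) has length $O(n)$ and forces $x_r=n^r$.
\end{proof}

The rest of this section proves Theorem~\ref{thm-structure}.

\subsection{Reduction to straight and peripheral powers}

We apply Lemma~\ref{lem-types} to every $u_j$. By Lemma~\ref{lem-compute}, this is effective when the word problem is decidable.
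If $u_j$ has type (a) and order $o\le C_1$, we distinguish the residues $e$ of $x_j$ modulo $o$. For each of them we replace the power by the constant $u_j^e$
and give $L$ the factor $e+o\N$. For types (b) and (c), we move the conjugators into the neighbouring constants.

If no variable is left, we are done. Otherwise, after renaming, it remains to treat an expression
\[
E=w_1^{x_1}v_1\cdots w_k^{x_k}v_k
\]
over $\Omega$ whose total weight $N=\sum_j(\|w_j\|+\|v_j\|)$ is linear in the original length. There is a set $J$ of indices such that for $j\in J$ all powers of
$w_j\ne\varepsilon$ are straight, while for $j\notin J$ the word $w_j$ is a single letter from some $H_i$.
Appending $xx^{-1}$ with $x\in X$ where necessary, we assume that all $v_j$ are non-empty. Put $\ell_j=|w_j|$. Note that $k\le\sum_j\ell_j\le N$.

\subsection{Chords and schemes}

For $b\in\N^J$, let $W_b$ be obtained from $E$ by writing out $w_j^{b_j}$ for $j\in J$. Each power $w_j^{x_j}$ with $j\notin J$ is kept as one \emph{formal letter},
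which counts as a letter of its peripheral subgroup. The \emph{positions} of $W_b$ are the gaps between its letters and its two ends.

For $j\in J$, \emph{side $j$} consists of the positions inside and at the ends of the factor $w_j^{b_j}$. The sides are disjoint.
The \emph{phase} of a position on side $j$ is its distance from the start of the side, modulo $\ell_j$.
Its \emph{rotation} is the cyclic permutation of $w_j$ that starts at this offset.

A \emph{chord} is a pair of positions $p<q$ on different sides, together with a \emph{label} $c\in\Sigma^*$. It \emph{spans} the factor between $p$ and $q$.
A \emph{chord system} is a set of chords with distinct pairs of positions, such that any two spanned factors are nested or do not overlap.

A chord system cuts $W_b$ into \emph{regions}, one for each chord and an outer one. To get the \emph{region word} of a chord with label $c$, take the factor that it spans,
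replace the factors spanned by the maximal chords strictly inside it by their labels, and append $c^{-1}$.
The outer region word is $W_b$ with the factors of all maximal chords replaced by their labels. By induction from the inside, we see:
\begin{equation}\label{eq-glue}
\parbox{.85\textwidth}{for given values of the formal letters, all region words are trivial in $G$ if and only if $W_b=1$ and every spanned factor equals its label in $G$.}
\end{equation}

Consider a chord with label $c$ from side $i$ to side $j$, and let $\tilde w_i,\tilde w_j$ be the rotations at its ends.
A \emph{pump} at this chord is a pair $(\alpha,\beta)\in\N^2$ with
\[
\tilde w_i^{\,\alpha}\,c\,\tilde w_j^{\,\beta}=c\quad\text{in }G.
\]
Its \emph{vector} in $\N^J$ has the entry $\alpha$ at $i$, the entry $\beta$ at $j$, and zeros elsewhere. A \emph{scheme} consists of
\begin{itemize}
\item a vector $b\in\N^J$, a chord system on $W_b$, and a finite set of pumps at its chords;
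\item for every region word, a filling with a partition that satisfies the definition of a cancellation, except that no condition is put on the product of a block
that contains a formal letter.
\end{itemize}
The blocks with formal letters, spelled over the $\Sigma_i$, are knapsack expressions $E_1,\ldots,E_r$ over peripheral subgroups.
Each $x_j$ with $j\notin J$ occurs in exactly one of them. Let $L$ be the linear set whose base is $b$ and whose periods are the vectors of the pumps.
We say that the scheme \emph{defines} the set \eqref{eq-piece}.

\begin{lemma}\label{lem-sound}
The set defined by a scheme is contained in $\Sol(E)$.
\end{lemma}

\begin{proof}
Substitute solutions of $E_1,\ldots,E_r$. Then all region words are trivial in $G$. By \eqref{eq-glue}, $W_b=1$ and every spanned factor $U$ equals its label.
For a pump at the chord of $U$, replacing $U$ by $\tilde w_i^\alpha U\tilde w_j^\beta$ preserves the value of this factor and of all enclosing ones.
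It also preserves all phases, and it turns $W_b$ into $W_{b'}$, where $b'-b$ is the vector of the pump.
Hence we can apply every pump any number of times.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-structure}}

We show that every solution $\nu$ of $E$ lies in the set defined by a \emph{small} scheme. This means that the labels have length at most $\kappa$, and that
the entries of $b$ and of the pumps, the sizes of the fillings, and the lengths $|E_t|$ are at most a suitable constant times $N$.
There are finitely many small schemes, and they can be listed if the word problem for $G$ is decidable. Together with Lemma~\ref{lem-sound}, this proves the theorem.

Evaluate the formal letters according to $\nu$, and initially let $b$ be the restriction of $\nu$ to $J$.
Call a pair of positions on different sides \emph{short} if the factor between them represents an element $g$ with $d_\Sigma(1,g)\le\kappa$.
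Label such a pair with a shortest word over $\Sigma$ for $g$. Fix a chord system that is maximal, under inclusion, among those made of short pairs.
By \eqref{eq-glue}, all region words are trivial in $G$.

\medskip\noindent\emph{Step 1. The length of a region.}
An \emph{arc} of a region word is a maximal non-empty factor whose letters come from one side. Different arcs of a region lie on different sides,
since otherwise a chord between them would have both ends on one side.

Take interior positions of two different arcs of a region. This pair is not in the chord system and crosses none of its chords. By maximality, it is not short.
We can therefore apply Lemma~\ref{lem-polygon} to a cyclic permutation of the region word. The $s_j$ are the arcs of length at least two, without their first and last letters.
We obtain:
\begin{equation}\label{eq-region}
\parbox{.85\textwidth}{a region word with $a$ arcs and $t$ letters outside the arcs has length $O(a+t)$.}
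\end{equation}

\noindent\emph{Step 2. Ladders and cores.}
Call two sides $i<j$ \emph{adjacent} if a chord joins them. As the chords do not cross, the adjacency graph is outerplanar. So there are at most $2k$ adjacent pairs.

The chords between sides $i$ and $j$ all span $v_i$, so they are nested. We call them the \emph{ladder} of the pair.
Let $(p,q)$ and $(p',q')$ be consecutive in a ladder, with $p\le p'<q'\le q$. A chord inside $(p,q)$ that does not overlap $(p',q')$ would have both ends on one side.
So the region word of $(p,q)$ consists of at most two arcs and two labels. By \eqref{eq-region}, there is a constant $C_2$ with
\begin{equation}\label{eq-rung}
(p'-p)+(q-q')\le C_2.
\end{equation}

The remaining regions are the outer one and those of the innermost chords of the ladders. We call them \emph{cores}.
Only the innermost and outermost chords of ladders contribute labels to cores. Altogether, the core words thus contain at most $4k$ labels.
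They contain at most $5k$ arcs, because an arc ends at a label or at the end of its side. Their other letters are formal letters and letters of the $v_j$, at most $N$ in total.
By \eqref{eq-region}, the total length of the core words is $O(N)$.

\medskip\noindent\emph{Step 3. Shortening the ladders.}
Let $Q$ be the number of words over $\Sigma$ of length at most $\kappa$. Suppose that the ladder of $i<j$ has more than $Q\ell_i\ell_j$ chords.
Among $Q\ell_i\ell_j+1$ consecutive ones, there are two chords $(p,q)$ and $(p',q')$ with the same label and the same two phases.
Then $p'-p=\alpha\ell_i$ and $q-q'=\beta\ell_j$ with $\alpha,\beta\in\N$, and \eqref{eq-rung} gives $\alpha\ell_i+\beta\ell_j\le C_2Q\ell_i\ell_j$. Hence
\[
\alpha\le C_2Q\ell_j=O(N),\qquad\beta\le C_2Q\ell_i=O(N).
\]
Delete the factor between $p$ and $p'$, the factor between $q'$ and $q$, and the chords in between, and identify the two chords.
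The result is a chord system on $W_{b'}$, where $b'$ arises from $b$ by subtracting $\alpha$ at $i$ and $\beta$ at $j$.
Some regions of the ladder have disappeared. All other region words are unchanged, and hence still trivial.

Let $c$ be the label of the outermost chord of this ladder, let $\tilde w_i,\tilde w_j$ be the rotations at its ends, and let $U$ be the factor that it spans after the deletion.
Before the deletion it spanned $\tilde w_i^\alpha U\tilde w_j^\beta$. By \eqref{eq-glue}, both words equal $c$ in $G$.
So $(\alpha,\beta)$ is a pump at the outermost chord, and we record it. Later deletions change neither the label nor the phases of an outermost chord, so the pump remains valid.

We repeat this until the ladder of each pair $i<j$ has at most $Q\ell_i\ell_j$ chords, and we call the final vector $b$.
The restriction of $\nu$ to $J$ is $b$ plus a sum of vectors of recorded pumps, so it belongs to $L$. Every letter of side $i$ lies in a core or in a ladder. Therefore
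\[
b_i\ell_i\le O(N)+\sum_{j}C_2Q\ell_i\ell_j,\qquad\text{and so}\qquad b_i\le O(N)+C_2Q\sum_j\ell_j=O(N).
\]

\noindent\emph{Step 4. The peripheral expressions.}
Every region word has length $O(N)$ and is trivial in $G$. By Lemma~\ref{lem-filling}, it has a filling of size $O(N)$ with a cancellation.
This completes the scheme, and $\nu$ solves each of its expressions $E_t$.

It remains to bound $|E_t|$. Inserted letters, letters of labels, letters of the $v_j$, and the bases $w_j$ of formal letters contribute total weight $O(N)$ to the block of $E_t$.
Now consider the letters of the block on side $j\in J$. They lie in a single arc, which is straight. By \eqref{eq-block}, the factor from the first to the last of them
represents an element of a peripheral subgroup, so it has at most $2\lambda$ letters. Side $j$ therefore contributes weight at most $2\lambda\|w_j\|$.
Summing over $j$ gives $|E_t|=O(N)$. Hence the scheme is small. \qed

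\section{More groups with knapsack in LogCFL}

Let $\mathcal D$ be the smallest class of finitely generated groups that contains the trivial group and is closed under
\begin{itemize}
\item finitely generated subgroups, finite extensions, and direct products with $\Z$;
\item passing from $H_1,\ldots,H_m$ to a group that is hyperbolic relative to them.
\end{itemize}

\begin{corollary}\label{cor-class}
Every group in $\mathcal D$ is knapsack-tame, and its knapsack problem is in $\LogCFL$. If the group contains $F_2$, then the problem is $\LogCFL$-complete.
\end{corollary}

\begin{proof}
Tameness is inherited by subgroups. It is preserved by direct products with $\Z$ \cite{LZ18}, and by relative hyperbolicity (Corollary~\ref{cor-mag}).
Finite extensions preserve knapsack-semilinearity and increase $\magn$ only polynomially \cite{FLZ}, so they preserve tameness too.

The class $\OW$ has the same closure properties. For a subgroup, substitute words for the generators. For a finite extension, keep the current coset in the finite control
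and rewrite the input into Schreier generators. For a direct product with $\Z$, add a binary counter. Relative hyperbolicity is covered by Theorem~\ref{thm-ow}.
Now Lemma~\ref{lem-acyc} gives the upper bound. The lower bound holds because $\KP(F_2)$ is $\LogCFL$-hard \cite{LZ18}.
\end{proof}

The class $\mathcal D$ contains the class $\mathcal C$ of \cite{Loh} and all groups that are hyperbolic relative to virtually abelian subgroups.
Among the latter are limit groups \cite{Dah}, fundamental groups of complete finite-volume real hyperbolic manifolds of any dimension \cite{Bow,Farb},
and groups acting geometrically on CAT(0) spaces with isolated flats \cite{HK}.
The inclusion $\mathcal C\subseteq\mathcal D$ is strict: the figure-eight knot group is not hyperbolic, is freely indecomposable, and has trivial centre.

Finitely generated virtually nilpotent groups also lie in $\OW$. They are virtually groups of unitriangular integer matrices, and the entries of a product of $n$
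generators have $O(\log n)$ bits. So if $G$ is hyperbolic relative to virtually nilpotent subgroups, then $\Acyc(G)$ is in $\LogCFL$.
This includes the word problem and the subset sum problem for $G$, although knapsack may be undecidable by \cite{KLZ}.

\section{Conclusion}

We have determined the magnitude of solution sets over a relatively hyperbolic group up to constants, and the complexity of knapsack up to polynomial time
Turing reductions, both in terms of the peripheral subgroups. The following questions are not settled here.
\begin{itemize}
\item Is $\Loop(H)$ polynomial time reducible to $\KP(H)$ for every finitely generated $H$? If so, Theorem~\ref{thm-complexity}(ii) also holds with polynomial time in place of $\NP$.
A related question for acyclic automata is raised in \cite{FNU}.
\item Does the equivalence in Theorem~\ref{thm-complexity}(iii) between $\KP(G)$ and $\KP(H_1*\cdots*H_m*\Z)$ hold under logspace reductions when the $H_i$ are infinite?
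\item Can the term $k^2$ in the bound of \cite{BB1} be removed for all acylindrically hyperbolic groups?
\end{itemize}

\end{document}
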